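\documentclass[11pt,a4paper,leqno]{amsart}

\title[Singularities of non-integrable anharmonic oscillators]
{Propagation of global singularities for non-integrable anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ro}{\mathbf R}
\newcommand{\no}{\mathbf N}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
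\newcommand{\wpr}{\#}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\WF}{\mathrm{WF}_{\mathrm g}^{\sigma}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\cB}{\mathscr B}
\newcommand{\cW}{\mathscr W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\begin{abstract}
We study the propagation of anisotropic Gabor singularities for anharmonic oscillators in any dimension, with no assumption on the classical dynamics. For quartic potentials, singularities never leave the common level sets of the Lipschitz first integrals of the hamiltonian flow, and they fill these sets under a generic lower order time-dependent potential. For potentials of any degree, the wave front set of each solution is a union of trajectories at almost every time. For nearly radial potentials in the plane we obtain an exact propagation law on KAM tori.
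\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider Cauchy problems of Schr\"odinger type
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u + i \big( a + b(t) \big)^w(x,D) u = 0, \qquad x \in \rr d, \quad t \in [-T,T], \\
u(0,\cdot) = u_0 \in \cS'(\rr d).
\end{cases}
\end{equation}
Here $a$ is a positive Weyl symbol, homogeneous under the dilations $(x,\xi) \mapsto (\lambda x, \lambda^\sigma \xi)$, and $b$ is a real symbol of lower order. The main example is the anharmonic oscillator
\begin{equation}\label{eq:schr}
-\Delta + V(x) + W(t,x),
\end{equation}
where $V$ is a positive definite form of degree $2k \geqs 4$ and $\sigma = k$. We ask where in phase space $u(t)$ fails to be a Schwartz function, given this information for $u_0$.

For quadratic hamiltonians the Gabor wave front set moves along the hamiltonian flow $\chi_t$ \cite{Hormander2}. Cappiello, Rodino and Wahlberg \cite{Cappiello1} extended this to the anisotropic Gabor wave front set, as
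\begin{equation}\label{eq:critical}
\WF(u(t)) = \chi_t \big( \WF(u_0) \big),
\end{equation}
when $a$ has the critical degree $1+\sigma$. For the symbols
\begin{equation}\label{eq:power}
\left( |x|^{2k} + |\xi|^{2m} \right)^p, \qquad \sigma = k/m,
\end{equation}
the critical degree corresponds to $p = p_c = \frac12 \left( \frac1k + \frac1m \right)$. The operator \eqref{eq:schr} is supercritical.

Much less is known above the critical degree. By \cite[Theorem~1.5]{Cappiello2}, regularity on unions of energy surfaces is conserved for \eqref{eq:power} with $p=1$ and $\frac1k + \frac1m > \frac23$. Rodino and Wahlberg \cite{Rodino2} introduced filters of singularities $\fF_\rho(u)$ and proved that
\begin{equation}\label{eq:flowlaw}
\chi_t \big( \fF_1(u_0) \big) \subseteq \fF_\rho(u(t))
\end{equation}
for suitable $\rho$, when $d=1$ and $p_c < p \leqs p_c + \frac14 \min \left( \frac1k, \frac1m \right)$. This range excludes the quartic oscillator, for which they ask what can be said beyond energy surfaces \cite[Remark~6.16]{Rodino2}. The fundamental solution of \eqref{eq:schr} with $W=0$ is known to be non-smooth when $d=1$ \cite{Yajima1} and for radial potentials \cite{Kato1}. All these results either use only the conservation of energy or concern integrable systems.

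In dimension $d \geqs 2$ the flow is in general not integrable. Moreover a fixed time $t$ corresponds at high energy to a semiclassical time $t \hbar^{-\alpha}$, with $\alpha = \frac{k-1}{k+1}$ for \eqref{eq:schr}. This is far beyond the logarithmic time up to which Egorov's theorem holds in general \cite{Bambusi1,Bouzouina1}. In fact one unstable closed trajectory makes \eqref{eq:flowlaw} false (Proposition \ref{prop:hyperbolic}). A general law must therefore have a different form.

In this paper we find such a law. Let $[z]$ be the set of points that cannot be separated from $z$ by a \emph{Lipschitz} first integral of the flow. Equivalently, $[z]$ consists of the points that can be reached from $z$ by pieces of trajectories and jumps of arbitrarily small total length. Let $s_u(z)$ be the microlocal Shubin--Sobolev order of $u$ at $z$. Suppose that $V$ is any positive definite quartic form on $\rr d$, and that $W$ satisfies $\nabla_x W = o(|x|^2)$ and symbol estimates that are integrable in time. We prove that every solution satisfies
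\begin{equation}\label{eq:main1}
\min_{[z]} s_{u(t)} = \min_{[z]} s_{u_0}, \qquad t \in [-T,T].
\end{equation}
We also prove that this cannot be improved. Given $u_0$ and $t \neq 0$, for a residual set of such potentials $W$ we have
\begin{equation}\label{eq:main2}
s_{u(t)}(z) = \min_{[z]} s_{u_0}, \qquad \WF(u(t)) = \overline{\bigcup_{s_{u_0}(z) < \infty} [z]} \, .
\end{equation}
This is the counterpart of \eqref{eq:critical}. It shows that the Lipschitz first integrals form the complete list of conservation laws for singularities that are stable under such perturbations. The result holds for all hamiltonians of degree between $1+\sigma$ and $\frac32(1+\sigma)$, that is $p_c < p < \frac32 p_c$ in \eqref{eq:power}. See Theorem \ref{thm:main}, and Corollary \ref{cor:filter} for a version of \eqref{eq:main1} for filters.

Two further results hold for \eqref{eq:schr} in every degree, and include the case $W=0$. First, for each solution the set $\WF(u(t))$ is a union of complete trajectories for all $t$ outside a meagre null set (Theorem \ref{thm:aetime}). Secondly, if $d=2$ and $V$ is close to $|x|^{2k}$, then at these times \eqref{eq:main1} improves to an exact formula on a family of KAM tori that fills most of the energy surface (Theorem \ref{thm:KAM}). In degree $2k \geqs 6$ we obtain conservation only for a subclass of the Lipschitz first integrals. Remark \ref{rem:limits} says what remains open.

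Several ingredients come from earlier work. Chains with small total jump are due to Easton \cite{Easton1}. Their duality with Lipschitz functions is due to Fathi and Pageault \cite{Fathi1}, see \cite{Abbondandolo1} for flows. We regularize first integrals by a variant of the commutator lemma in \cite{DiPerna1}, and we use energy estimates of variable order, cf. \cite{Unterberger1}. Flow invariance of regularity \emph{integrated} in time is known, see \cite[Exercise~4.21]{Wunsch1} and, for semiclassical measures, \cite{Macia1}, whereas Theorem \ref{thm:aetime} concerns individual times. KAM tori are known to carry quasimodes \cite{Popov1}, but we do not use them.

Section \ref{sec:prelim} fixes the calculus and treats well-posedness. Section \ref{sec:integrals} concerns Lipschitz first integrals, and Section \ref{sec:energy} the basic energy estimate. Conservation and spreading of singularities are proved in Sections \ref{sec:conservation} and \ref{sec:spreading}, and Section \ref{sec:applications} applies the results to anharmonic oscillators.

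\section{Preliminaries}\label{sec:prelim}

We set $X = T^* \rr d \setminus 0$ and $I = [-T,T]$, and $\| \cdot \|$ is the norm of $L^2(\rr d)$. The notation $A \lesssim B$ means $A \leqs CB$ for a constant $C$. The Hamilton field of $p$ is $H_p = (\nabla_\xi p, -\nabla_x p)$, and $\{ p,q \} = H_p q$.

\subsection{Anisotropic symbols and singularities}

Fix a rational $\sigma > 0$. For $z = (x,\xi)$ and $\lambda > 0$ put
\begin{equation*}
\nu = 1+\sigma, \qquad \theta(z) = 1 + |x| + |\xi|^{1/\sigma}, \qquad \lambda \cdot z = (\lambda x, \lambda^\sigma \xi).
\end{equation*}
The words conic and homogeneous refer to these dilations. The Shubin class $G^r$ is defined by the estimates $|\partial_x^\alpha \partial_\xi^\beta q| \lesssim \theta^{r - |\alpha| - \sigma |\beta|}$. The space $M_s$ has the norm $\| u \|_s = \| \theta^s V_\varphi u \|_{L^2(\rr{2d})}$, where $V_\varphi$ is the short-time Fourier transform with a normalized Schwartz window. We have $M_0 = L^2$, $\bigcap M_s = \cS$ and $\bigcup M_s = \cS'$, and $q^w: M_{s+r} \to M_s$ is continuous for $q \in G^r$ \cite[Proposition~4.2]{Cappiello1}.

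Following \cite{Rodino2}, $u$ is \emph{smooth in} $\Omega \subseteq \rr{2d}$ if $q^w u \in \cS$ for some $q \in G^r$ that is elliptic in $\Omega$, meaning $|q| \gtrsim \theta^r$ in $\Omega$ outside a bounded set. If $\Omega$ is open, then $q^w u \in \cS$ for every $q \in G^0$ supported in $\Omega$ outside a bounded set \cite[Lemma~5.3]{Rodino2}. The complements of the sets in which $u$ is smooth form the filter $\fF_1(u)$. The filters $\fF_\rho(u)$, $0 < \rho < 1$, are defined likewise with symbols that gain the factor $\theta^{-\rho(|\alpha| + \sigma |\beta|)}$. A point of $X$ lies outside $\WF(u)$ if $u$ is smooth in a conic neighborhood of it \cite{Rodino1,Rodino2}.

The \emph{microlocal order} of $u$ at $z \in X$ is
\begin{equation*}
s_u(z) = \sup \{ s : \ q^w u \in M_s \text{ for some } q \in G^0 \text{ elliptic in a conic neighborhood of } z \}.
\end{equation*}
It is lower semicontinuous and homogeneous of degree zero. The following facts are standard consequences of microlocal parametrices and dyadic decomposition. If $q \in G^0$ is supported, outside a bounded set, in a closed cone on which $s_u > s$, then $q^w u \in M_s$. Hence
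\begin{equation}\label{eq:WFclosure}
\WF(u) = \overline{ \{ z \in X : \ s_u(z) < \infty \} }.
\end{equation}
For $q \in C_c^\infty(X)$ and $\lambda \geqs 1$ let $q_\lambda(z) = q(\lambda^{-1} \cdot z)$. Then $\lambda^r q_\lambda$ is bounded in $G^r$ for each $r \in \ro$. If $p \in C_c^\infty(X)$ has no zero in $\supp q$, then
\begin{equation}\label{eq:elliptic}
\| q_\lambda^w u \| \leqs C \| p_\lambda^w u \| + C_N \lambda^{-N} \| u \|_{-N}, \qquad N \geqs 0.
\end{equation}
Finally
\begin{equation}\label{eq:dyadic}
s_u > s \text{ on } \supp q \quad \Longrightarrow \quad \| q_\lambda^w u \| = O(\lambda^{-s}) \quad \Longrightarrow \quad s_u \geqs s \text{ on } \{ q \neq 0 \}.
\end{equation}
We fix a countable set $\cQ \subseteq C_c^\infty(X)$ such that each neighborhood of each $z \in X$ contains the support of some $q \in \cQ$ with $q(z) \neq 0$.

\subsection{The hamiltonian}

Throughout the paper $a_0 \in C^\infty(X)$ is positive and
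\begin{equation}\label{eq:homog}
a_0(\lambda \cdot z) = \lambda^{\nu + \kappa} a_0(z), \qquad 0 < \kappa < \nu.
\end{equation}
The symbol $a \in G^{\nu+\kappa}$ is real and equals $a_0$ outside a compact set. For \eqref{eq:power} we have $\kappa/\nu = p/p_c - 1$. By the \emph{Schr\"odinger case} we mean $a = a_0 = |\xi|^2 + V(x)$ with $V$ as in \eqref{eq:schr}. Then $\nu = k+1$ and $\kappa = k-1$, so $\kappa < \nu/2$ holds exactly for quartic $V$.

The flow $\chi_t$ of $a_0$ on $X$ is complete and satisfies
\begin{equation}\label{eq:flowscaling}
\chi_t(\lambda \cdot z) = \lambda \cdot \chi_{\lambda^\kappa t}(z).
\end{equation}
Put $\Lambda = a_0^{1/(\nu+\kappa)}$ and $\Sigma = \{ \Lambda = 1 \}$. Let $\Theta \geqs 2$ be smooth on $\rr{2d}$ and equal to $\Lambda$ outside a compact set. Then $\Theta \in G^1$ is elliptic and $\{ a, \Theta \}$ has compact support.

We give $X$ the dilation invariant Riemannian metric
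\begin{equation*}
g = \Lambda^{-2} \dd x^2 + \Lambda^{-2\sigma} \dd \xi^2
\end{equation*}
with distance $d_g$. Given two sets at positive distance, a partition of unity yields $q \in G^0$ which, outside a bounded set, equals $1$ and $0$ respectively in neighborhoods of fixed width of the two sets.

\subsection{A finer calculus}

Fix $0 < \delta < \nu/2$, so close to $\nu/2$ that $\delta > \kappa$ if $\kappa < \nu/2$, and that $\delta \geqs 1$ in the Schr\"odinger case. The metric
\begin{equation*}
g_\delta = \theta^{2\delta} \left( \theta^{-2} \dd x^2 + \theta^{-2\sigma} \dd \xi^2 \right)
\end{equation*}
is slowly varying and has Planck function $h = \theta^{2\delta - \nu}$. If $g_{\delta,z}(z-z')$ is not small, then the dual form $h(z)^{-2} g_{\delta,z}(z-z')$ dominates a positive power of $\theta(z)$, and hence also one of $\theta(z) + \theta(z')$. Thus $g_\delta$ is temperate, and so is any slowly varying weight that lies between two powers of $\theta$. We call such weights admissible.

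For admissible $\omega$ the class $S(\omega)$ is defined by
\begin{equation*}
|\partial_x^\alpha \partial_\xi^\beta q| \lesssim \omega \, \theta^{-|\alpha| - \sigma|\beta| + \delta |\alpha+\beta|},
\end{equation*}
and $S^r = S(\theta^r)$. We use three results, \cite[Theorems~18.5.4, 18.6.3 and 18.6.7]{Hormander1}.
\begin{enumerate}
\item The Weyl product maps $S(\omega_1) \times S(\omega_2)$ to $S(\omega_1 \omega_2)$, and its expansion up to order $J-1$ has remainder in $S(\omega_1 \omega_2 h^J)$.
\item Symbols in $S(1)$ give bounded operators on $L^2$.
\item If $0 \leqs q \in S(1/h)$ then $q^w$ is bounded below.
\end{enumerate}
The constants depend only on finitely many seminorms and on the admissibility constants of the weights. Using parametrices for $\Theta^s$ it follows that $q^w: M_{s+r} \to M_s$ is continuous for $q \in S^r$, and that $\| u \|_s$ is equivalent to $\| (\Theta^s)^w u \| + \| u \|$ for $s \geqs 0$.

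We need the symbols for which the first derivative causes no loss:
\begin{equation*}
\cL^r = \{ q \in S^r : \ \nabla_x q \in S^{r-1}, \ \nabla_\xi q \in S^{r-\sigma} \} \supseteq G^r.
\end{equation*}
The Poisson bracket maps $\cL^{r_1} \times \cL^{r_2}$ to $S^{r_1 + r_2 - \nu}$.

\begin{lem}\label{lem:weights}
Let $f \in \cL^0$ be real and let $\omega = \Theta^f$. The following holds uniformly for $f$ in bounded sets.
\begin{enumerate}[\rm (i)]
\item The weight $\omega$ is admissible and $\omega^{\pm 1} \in S(\omega^{\pm 1})$.
\item If $q \in S(\omega)$ and $N \geqs 0$ then $\| q^w u \| \lesssim \| \omega^w u \| + \| u \|_{-N}$ for $u \in \cS$.
\item The map $P \mapsto i (P \wpr \omega - \omega \wpr P) - \{ P, \omega \}$ is continuous from $G^{\nu+\kappa}$ to $S(\omega)$, and from $\cL^\nu$ to $S(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\theta^{-\delta} \log \Theta$ is bounded, the chain rule gives for $j = |\alpha+\beta| \geqs 1$
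\begin{equation}\label{eq:omegader}
|\partial_x^\alpha \partial_\xi^\beta \omega| \lesssim \omega \, \theta^{-|\alpha| - \sigma|\beta| + \delta(j-1)} \log \Theta,
\end{equation}
and likewise for $\omega^{-1}$. This proves (i).

We have $\omega^{-1} \wpr \omega = 1 - r$ with $r \in S(h)$. A finite Neumann series gives $E \in S(\omega^{-1})$ with $E \wpr \omega - 1 \in S(h^J)$, for any given $J$. As $q \wpr E \in S(1)$, (ii) follows.

In the expansion of the commutator the terms of even order cancel and the first order term gives $\{P,\omega\}$. By \eqref{eq:omegader} the term of order $j \geqs 3$ belongs to
\begin{equation*}
S \big( \omega \, \theta^{\kappa - (j-1)(\nu-\delta)} \log \Theta \big) \ \text{ if } P \in G^{\nu+\kappa}, \qquad
S \big( \omega \, h^{j-1} \log \Theta \big) \ \text{ if } P \in \cL^\nu .
\end{equation*}
Both classes are contained in $S(\omega)$, because $2(\nu - \delta) > \nu > \kappa$. So is the remainder after sufficiently many terms.
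\end{proof}

\subsection{Perturbations and well-posedness}

A \emph{perturbation} is a real $b \in L^1(I, \cL^\nu)$. By this we mean that $b$ is measurable and that each seminorm of $b(t)$ is integrable. Its \emph{speed} is
\begin{equation*}
\gamma_b(t) = \limsup_{z \to \infty} |H_{b(t)}(z)|_g,
\end{equation*}
and $b$ is \emph{negligible} if $\gamma_b = 0$ almost everywhere. For instance $b=0$ is negligible, and so is any real $b \in L^1(I,G^r)$ with $r < \nu$.

Let $\cB$ be the Fr\'echet space of negligible perturbations in $L^1(I, G^\nu)$. In the Schr\"odinger case let $\cW$ be the Fr\'echet space of real potentials $W(t,x)$ such that
\begin{equation}\label{eq:potentials}
\int_I \sup_{x} \, \eabs{x}^{|\alpha| - k - 1} |\partial_x^\alpha W(t,x)| \, \dd t < \infty, \qquad \alpha \in \no^d,
\end{equation}
and $\nabla_x W(t,x) = o(|x|^k)$ as $x \to \infty$ for almost every $t$. Since $\delta \geqs 1$, its elements are negligible perturbations.

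\begin{prop}\label{prop:wellposed}
Let $b$ be a perturbation, $t' \in I$ and $v \in M_s$. The equation in \eqref{eq:CP} has a unique solution $u(t) = \cK(t,t') v$ in $C(I,M_s)$ with $u(t') = v$. The operators $\cK(t,t')$ are unitary on $L^2$, and bounded on each $M_s$ uniformly for $t,t' \in I$ and $b$ in bounded sets. The map $b \mapsto u(t) \in M_{s-\nu}$ is continuous.
\end{prop}

\begin{proof}
Let $\psi \in C_c^\infty(\ro)$ be real and equal to $1$ near zero, and put $P_n = \psi(\Theta/n)(a+b)$. The operators $P_n^w$ are bounded on each $M_s$, with norms integrable in $t$. They generate propagators $\cK_n$ that are unitary on $L^2$.

The brackets $\{ \psi(\Theta/n) a, \Theta^s \}$ are bounded in $C_c^\infty$. By Lemma \ref{lem:weights} (iii) the symbols of $[P_n^w, (\Theta^s)^w]$ are therefore bounded in $L^1(I,S^s)$. Gronwall's inequality bounds $\cK_n$ on $M_s$ uniformly in $n$ for $s \geqs 0$, and duality does so for $s<0$.

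Since $P_n \to a+b$ in $L^1(I, S^{\nu+\kappa+1})$, Duhamel's formula shows that $\cK_n(\cdot,t') v$ converges in $C(I,\cS)$ for $v \in \cS$. The limit is a solution, and the propagator extends to $M_s$ by density. Uniqueness follows by pairing with Schwartz solutions, and continuity in $b$ from Duhamel's formula.
\end{proof}

In the sequel $u(t) = \cK(t,0) u_0$.

\section{Lipschitz first integrals}\label{sec:integrals}

A \emph{first integral} is a function on $X$ that is constant on each trajectory of $\chi_t$. Lipschitz constants refer to $d_g$.

\begin{defn}\label{def:D}
For $z, z' \in X$ we set
\begin{equation*}
D(z,z') = \sup \{ |F(z) - F(z')| : \ F \text{ is a $1$-Lipschitz first integral} \}.
\end{equation*}
The \emph{class} of $z$ is $[z] = \{ z' \in X : \ D(z,z') = 0 \}$.
\end{defn}

Then $D \leqs d_g$ is a dilation invariant pseudometric, and $D(\cdot, \Omega)$ is a $1$-Lipschitz first integral for each nonempty $\Omega \subseteq X$. Since $\log \Lambda$ is a Lipschitz first integral, each class is a compact invariant subset of an energy surface. The projection $\pi(z) = \Lambda(z)^{-1} \cdot z$ is Lipschitz and maps trajectories to trajectories. Hence the classes in $\Sigma$ are the common level sets of the Lipschitz first integrals of the flow on $\Sigma$.

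\subsection{Chains and controls}

A \emph{chain} from $y$ to $y'$ is a finite sequence $(y_j,\tau_j)_{j=1}^n$ in $X \times [1,\infty)$. Its \emph{duration} is $\sum \tau_j$, and its \emph{cost} is the total length of its jumps,
\begin{equation*}
d_g(y,y_1) + \sum_{j=1}^{n-1} d_g(\chi_{\tau_j} y_j, y_{j+1}) + d_g(\chi_{\tau_n} y_n, y').
\end{equation*}
The first part of the next lemma is the volume preserving case of the duality in \cite{Fathi1,Abbondandolo1}. The second part adjusts the timing, and uses $\kappa > 0$.

\begin{lem}\label{lem:chains}
The infimum of the costs of chains from $y$ to $y'$ is $D(y,y')$. If $z, z' \in \Sigma$ are in the same class and $\ep > 0$, then for some $\tau_* > 0$ there is a chain from $\chi_{-\tau_*} z$ to $z'$ with duration $\tau_*$ and cost less than $\ep$.
\end{lem}

\begin{proof}
Denote the infimum by $D^+(y,y')$. It satisfies the triangle inequality, it is $1$-Lipschitz in each variable, and $D \leqs D^+$. By Poincar\'e's theorem the recurrent points are dense in $X$. Let $\tau \in \ro$. If $y_1$ is recurrent and close to $y$, then $\chi_{\tau_1} y_1$ is close to $\chi_\tau y$ for some $\tau_1 \geqs 1$. Thus $D^+(y, \chi_\tau y) = 0$. It follows that $D^+(y,\cdot)$ is a $1$-Lipschitz first integral that vanishes at $y$, so $D^+ \leqs D$.

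Now take a chain from $z$ to $z'$ with cost less than $\ep/2$, and let $\tau'$ be its duration. For large $\tau_*$ define $\lambda$ by $\lambda^\kappa (\tau_* - \tau') = \tau_*$. By \eqref{eq:flowscaling}
\begin{equation*}
\chi_{\tau_* - \tau'} (\lambda \cdot \chi_{-\tau_*} z) = \lambda \cdot z.
\end{equation*}
Put the pair $(\lambda \cdot \chi_{-\tau_*} z, \, \tau_* - \tau')$ in front of the chain. The additional cost is $O(\log \lambda)$, which tends to zero as $\tau_* \to \infty$.
\end{proof}

A \emph{control} is a real function $c(\tau,z)$ in $C_c^\infty(\ro \times X)$. In the Schr\"odinger case we also admit \emph{potential controls}, that is real functions $c(\tau,x)$ in $C_c^\infty(\ro \times (\rr d \setminus 0))$. We denote by $\Phi_\tau$ the flow of $a_0 + c$ from time $0$ to time $\tau$. It is a diffeomorphism of $X$.

\begin{lem}\label{lem:steering}
Let $z,z' \in \Sigma$ be in the same class, let $U$ be a neighborhood of $z'$, and let $j \in \no$, $\ep > 0$. There exist $\tau_* > 0$ and a control $c$ supported in $(0,\tau_*) \times K$ such that
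\begin{equation*}
\Phi_{\tau_*}(\chi_{-\tau_*} z) \in U, \qquad \int \| c(\tau) \|_{C^j} \, \dd \tau < \ep.
\end{equation*}
Here $K \subseteq X$ is compact and depends only on $a_0$. In the Schr\"odinger case one may take a potential control, with $K \subseteq \rr d \setminus 0$.
\end{lem}

\begin{proof}
Take a chain as in Lemma \ref{lem:chains} with very small cost, and omit its last jump. We get a broken trajectory in $K_0 = \{ \frac12 \leqs \Lambda \leqs 2 \}$ that starts at $\chi_{-\tau_*} z$ and ends in the interior of $U$. The sum of the Euclidean lengths of its jumps is as small as we please.

Let $\psi \in C_c^\infty(X)$ be real and equal to $1$ near $K_0$, and let $0 \leqs \phi \in C_c^\infty((0,1))$ have integral $1$. To a jump by the vector $\zeta = (\zeta_x, \zeta_\xi)$ at time $\tau_0$ we assign the pulse
\begin{equation}\label{eq:pulse}
\eta^{-1} \phi \left( \frac{\tau - \tau_0}{\eta} \right) \psi \, \big( \langle \zeta_x, \xi \rangle - \langle \zeta_\xi, x \rangle \big).
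\end{equation}
The integral of its $C^j$ norm is at most $C_j |\zeta|$, and the last factor has Hamilton field $\zeta$. Let $c$ be the sum of the pulses. As $\eta \to 0$ the point $\Phi_{\tau_*}(\chi_{-\tau_*} z)$ tends to the end point of the broken trajectory. This proves the first claim.

In the Schr\"odinger case we first replace each jump by two jumps in $\xi$ only. Let $y \in K_0$. Since $\dot x = 2\xi$, the position along the trajectory of $y$ does not vanish on any interval. Choose $0 < \tau' < \tau'' < 1$ at which it is nonzero, with $\tau'' - \tau'$ small. Then $\partial x(\tau'') / \partial \xi(\tau')$ is invertible. If $T_\eta$ denotes translation by $(0,\eta)$, the map
\begin{equation*}
(\eta',\eta'') \mapsto \chi_{1-\tau''} \, T_{\eta''} \, \chi_{\tau''-\tau'} \, T_{\eta'} \, \chi_{\tau'} (y)
\end{equation*}
is therefore a local diffeomorphism at zero, where its value is $\chi_1(y)$. The same times serve for all points near $y$. By compactness of $K_0$, each point $\chi_1(y+\zeta)$ with $y \in K_0$ and $\zeta$ small is thus attained with $|\eta'| + |\eta''| \leqs C|\zeta|$, by jumps at positions in a fixed compact subset of $\rr d \setminus 0$.

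Each jump of the broken trajectory is followed by a segment of duration at least $1$. So these replacements change neither the end point nor the duration. We now use \eqref{eq:pulse} with $\zeta_x = 0$ and a cutoff $\psi(x)$.
\end{proof}

\subsection{Regularization}

\begin{defn}\label{def:tame}
A bounded continuous function $F$ on $X$ is \emph{tame} if there exist a real $f \in \cL^0$ and $\ep > 0$ such that
\begin{equation*}
\lim_{z \to \infty} (f - F)(z) = 0, \qquad \limsup_{z \to \infty} |\dd f(z)|_g \leqs 1, \qquad \{ a, f \} \in S^{-\ep}.
\end{equation*}
\end{defn}

A small multiple of a smooth first integral that is homogeneous of degree zero is tame. The next result needs no smoothness. It is the source of the restriction $\kappa < \nu/2$ in this paper.

\begin{prop}\label{prop:tame}
If $\kappa < \nu/2$ then every bounded $1$-Lipschitz first integral $F$ is tame.
\end{prop}

\begin{proof}
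Let $0 \leqs \phi \in C_c^\infty(\rr{2d})$ have integral $1$ and support in the unit ball. Put
\begin{equation*}
A(z) = \Lambda(z)^{-\delta} \begin{pmatrix} \Lambda(z) I_d & 0 \\ 0 & \Lambda(z)^\sigma I_d \end{pmatrix}, \qquad
f(z) = \int F(z + A(z) y) \, \phi(y) \, \dd y
\end{equation*}
for large $z$, and cut $f$ off smoothly on a bounded set. Write $z' = z + A(z) y$. We have $d_g(z,z') \lesssim \Lambda^{-\delta}$, so $f - F = O(\Lambda^{-\delta})$. The differential of $F$ exists almost everywhere, and for a tangent vector $\zeta$
\begin{equation}\label{eq:df}
\dd f(z) \zeta = \int \dd F(z') \big( \zeta + (\dd A(z) \zeta) y \big) \, \phi(y) \, \dd y.
\end{equation}
Since $|(\dd A(z) \zeta) y|_g \lesssim \Lambda^{-\delta} |\zeta|_g$ and $\Lambda(z')/\Lambda(z) = 1 + O(\Lambda^{-\delta})$, we get $|\dd f|_g \leqs 1 + O(\Lambda^{-\delta})$.

Take $\zeta = H_a(z)$ in \eqref{eq:df}. Then $\dd A(z) \zeta = 0$, because $A$ depends only on $\Lambda$. Also $\dd F(z') H_a(z') = 0$ almost everywhere. Hence
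\begin{equation}\label{eq:bracket}
\{ a,f \}(z) = \int \dd F(z') \big( H_a(z) - H_a(z') \big) \, \phi(y) \, \dd y,
\end{equation}
and here $|H_a(z) - H_a(z')|_g \lesssim \Lambda^{\kappa - \delta}$.

To estimate higher derivatives, use $z'$ as the variable of integration in \eqref{eq:df} and \eqref{eq:bracket}. Derivatives in $z$ then do not fall on $\dd F(z')$. They fall on the density $\phi(A(z)^{-1}(z'-z)) / \det A(z)$ and on the smooth vector to which $\dd F(z')$ is applied. Each derivative $\Lambda \partial_x$ or $\Lambda^\sigma \partial_\xi$ worsens the bounds for these factors by at most $C \Lambda^\delta$. Therefore $f \in \cL^0$ and $\{ a,f \} \in S^{\kappa - \delta}$. Finally $\kappa - \delta < 0$.
\end{proof}

\section{Microlocal energy estimates}\label{sec:energy}

The following estimate does not involve derivatives of the flow. This is why it remains useful at times far beyond the range of Egorov's theorem.

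\begin{prop}\label{prop:energy}
Let $b$ be a perturbation, let $J \subseteq I$ be an interval with end points $t_0, t_1$, and let $f \in C^1(J,\cL^0)$ be real. Suppose that
\begin{equation*}
e := \partial_t f + \{ a+b, f \} \in L^1(J,S^0), \qquad |e(t,z)| \leqs \gamma(t) \quad \text{when } \Theta(z) \geqs R,
\end{equation*}
where $\gamma \in L^1(J)$. Let $q_0, q_1 \in G^r$, $r \geqs 0$, and suppose that for some $\beta_0 \in \ro$ and $\ep > 0$
\begin{equation*}
f(t_0) \leqs \beta_0 - \ep \ \text{ on } \supp q_0, \qquad f(t_1) \geqs \beta_0 + \ep + \int_J \gamma \ \text{ on } \supp q_1 .
\end{equation*}
Then for every $N \geqs 0$
\begin{equation*}
\| q_1^w \cK(t_1,t_0) q_0^w v \|_N \leqs C_N \| v \|_{-N}.
\end{equation*}
The constant is uniform when $R, r, \beta_0, \ep$ are fixed and $b,e,\gamma,f,q_0,q_1$ vary in bounded subsets of $L^1(I,\cL^\nu)$, $L^1(J,S^0)$, $L^1(J)$, $L^\infty(J,\cL^0)$, $G^r$ and $G^r$ respectively.
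\end{prop}

\begin{proof}
Reversing time if necessary, which changes the sign of $P = a+b$, we may assume $t_0 < t_1$. By density we may assume $v \in \cS$. Set
\begin{equation*}
\beta(t) = \beta_0 + \int_{t_0}^t \gamma, \qquad L = \frac{N+r}{\ep}, \qquad \omega(t) = \Theta^{L(f(t) - \beta(t))}.
\end{equation*}
Let $u(t) = \cK(t,t_0) q_0^w v$ and $y(t) = \omega(t)^w u(t)$. Then $\| u(t) \|_{-N-r} \lesssim \| v \|_{-N}$, and
\begin{equation*}
\partial_t y + i P^w y = \big( \partial_t \omega + i (P \wpr \omega - \omega \wpr P) \big)^w u .
\end{equation*}
We have $\partial_t \omega + \{ P, \omega \} = \phi \, \omega$ with the real symbol
\begin{equation*}
\phi = L (e - \gamma) \log \Theta + L (f - \beta) \{ P, \log \Theta \}.
\end{equation*}

Let $\mu(t)$ be the sum of $1 + \gamma(t)$ and of sufficiently many seminorms of $b(t)$ and $e(t)$. This function is integrable. The bracket $\{ a, \log \Theta \}$ has compact support, and $e - \gamma \leqs 0$ when $\Theta \geqs R$. Hence $\phi \leqs C \mu$, and the seminorms of $\phi$ in $S(\log \Theta) \subseteq S(1/h)$ that we need are $O(\mu)$. The sharp G\aa rding inequality gives
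\begin{equation*}
(\phi^w y, y) \lesssim \mu \| y \|^2 .
\end{equation*}
Moreover $\phi \, \omega - \phi \wpr \omega \in S(\omega h \log \Theta) \subseteq S(\omega)$. Together with Lemma \ref{lem:weights} (iii) this shows that
\begin{equation*}
\partial_t y + i P^w y = \phi^w y + \varrho^w u,
\end{equation*}
where $\varrho \in S(\omega)$ has seminorms $O(\mu)$. Since $P^w$ is symmetric, Lemma \ref{lem:weights} (ii) yields
\begin{equation*}
\frac{\dd}{\dd t} \| y \|^2 \lesssim \mu \left( \| y \|^2 + \| v \|_{-N}^2 \right).
\end{equation*}
Thus $\| y(t_1) \| \lesssim \| y(t_0) \| + \| v \|_{-N}$.

On $\supp q_0$ we have $\omega(t_0) \leqs \Theta^{-N-r}$, so $q_0 \in S(\omega(t_0)^{-1} \theta^{-N})$. Hence $\omega(t_0) \wpr q_0 \in S^{-N}$ and $\| y(t_0) \| \lesssim \| v \|_{-N}$. On $\supp q_1$ we have $\omega(t_1) \geqs \Theta^{N+r}$, so $q_1$ and $\Theta^N \wpr q_1$ belong to $S(\omega(t_1))$. By Lemma \ref{lem:weights} (ii)
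\begin{equation*}
\| q_1^w u(t_1) \|_N \lesssim \| y(t_1) \| + \| u(t_1) \|_{-N-r} \lesssim \| v \|_{-N}. \qedhere
\end{equation*}
\end{proof}

Our first application concerns the short time scale $\lambda^{-\kappa}$, on which classical transport is valid. For a control $c$, possibly zero, and $t_0 \in I$ we put
\begin{equation}\label{eq:clambda}
c_\lambda(t,z) = \lambda^{\nu+\kappa} c \big( \lambda^\kappa (t-t_0), \lambda^{-1} \cdot z \big), \qquad \lambda \geqs 1.
\end{equation}
Then $c_\lambda \in \cB$, and $c_\lambda \in \cW$ for a potential control. By a change of variables each seminorm of $c_\lambda$ in these spaces is at most
\begin{equation}\label{eq:cbound}
C \int \| c(\tau) \|_{C^j} \, \dd \tau
\end{equation}
for some $j$. The constant depends only on the seminorm and on a compact set $K$ that carries the functions $c(\tau)$.

\begin{lem}\label{lem:shorttime}
Let $b$ be a perturbation, $c$ a control and $J_0 \subseteq \ro$ a compact set. Suppose that $p,q \in C_c^\infty(X)$ and that $p$ has no zero in $\Phi_\tau(\supp q)$ for $\tau \in J_0$. If $\lambda$ is large and $N \geqs 0$, then every solution $u \in C(I,M_{-N})$ of the equation with perturbation $b + c_\lambda$ satisfies
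\begin{equation*}
\| q_\lambda^w u(t_0) \| \leqs C \| p_\lambda^w u(t_0 + \tau \lambda^{-\kappa}) \| + C_N \lambda^{-N} \| u(t_0) \|_{-N}.
\end{equation*}
The estimate is uniform in $\lambda$, $\tau \in J_0$ and $t_0$, provided both times belong to $I$.
\end{lem}

\begin{proof}
Choose a real $F \in C_c^\infty(X)$ equal to $1$ on $\supp q$, and $\wt p \in C_c^\infty(\{ p \neq 0 \})$ equal to $1$ near $\Phi_\tau(\supp F)$ for all $\tau \in J_0$. Let $t' = t_0 + \tau \lambda^{-\kappa}$, and for $t$ between $t_0$ and $t'$ put
\begin{equation*}
f(t,z) = F \left( \Phi_{\lambda^\kappa (t-t_0)}^{-1} (\lambda^{-1} \cdot z) \right).
\end{equation*}
These symbols are bounded in $G^0$, and $\partial_t f + \{ a + c_\lambda, f \} = 0$ for large $\lambda$. So $e = \{ b,f \}$ is dominated by a fixed integrable function of $t$, whose integral between $t_0$ and $t'$ is less than $\frac12$ for large $\lambda$.

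We have $f(t') = 0$ on $\supp (1 - \wt p_\lambda)$ and $f(t_0) = 1$ on $\supp q_\lambda$. Proposition \ref{prop:energy}, applied from $t'$ to $t_0$ with the symbols $1 - \wt p_\lambda$ and $\lambda^N q_\lambda$, gives
\begin{equation*}
\| q_\lambda^w \cK(t_0,t') (1 - \wt p_\lambda)^w u(t') \| \lesssim \lambda^{-N} \| u(t_0) \|_{-N}.
\end{equation*}
The remaining part $q_\lambda^w \cK(t_0,t') \wt p_\lambda^{\, w} u(t')$ is estimated by unitarity and \eqref{eq:elliptic}.
\end{proof}

\section{Conservation of singularities}\label{sec:conservation}

For a perturbation $b$ and $t \in I$ we write
\begin{equation*}
\ell(t) = \left| \int_0^t \gamma_b(t') \, \dd t' \right|.
\end{equation*}

\begin{thm}\label{thm:tame}
Let $F$ be tame and let $q_0, q_1 \in G^0$. If
\begin{equation*}
\inf_{\supp q_1} F > \ell(t) + \sup_{\supp q_0} F
\end{equation*}
after removal of a bounded set, then $q_1^w \cK(t,0) q_0^w$ maps $\cS'$ to $\cS$.
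\end{thm}

\begin{proof}
Take $f$ as in Definition \ref{def:tame}. Then $e = \{ a,f \} + \{ b,f \} \in L^1(I,S^0)$. The functions $\gamma_R(t') = \sup_{\Theta \geqs R} |e(t')|$ are integrable and decrease, as $R \to \infty$, to a limit that is at most $\gamma_b(t')$. So for large $R$ their integrals between $0$ and $t$ exceed $\ell(t)$ by arbitrarily little.

Compactly supported symbols are regularizing, so we may assume that $q_0$ and $q_1$ vanish on a large ball. Outside this ball $f - F$ is small, and Proposition \ref{prop:energy} applies.
\end{proof}

Thus singularities have finite speed with respect to $D$, although their speed along trajectories is infinite. For $\Omega \subseteq X$ let $\Omega^R = \{ z \in X : \ D(z,\Omega) < R \}$, with $\emptyset^R = \emptyset$, and define
\begin{equation*}
\fF_a(u) = \{ \Gamma \subseteq \rr{2d} : \ u \text{ is smooth in } (X \setminus \Gamma)^R \text{ for some } R > 0 \} \subseteq \fF_1(u).
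\end{equation*}
This is a filter, since $\fF_1(u)$ is one and $(\Omega_1 \cup \Omega_2)^R = \Omega_1^R \cup \Omega_2^R$.

\begin{cor}\label{cor:filter}
Let $\kappa < \nu/2$. If $u_0$ is smooth in $\Omega^R$ and $0 < R' < R - \ell(t)$, then $u(t)$ is smooth in $\Omega^{R'}$. In particular, if $b$ is negligible then
\begin{equation*}
\fF_a(u(t)) = \fF_a(u_0), \qquad t \in I.
\end{equation*}
\end{cor}

\begin{proof}
The function $F = - \min (D(\cdot,\Omega), R)$ is tame by Proposition \ref{prop:tame}. Let $3\ep = R - R' - \ell(t)$. Since $D \leqs d_g$, there are $q, q_1 \in G^0$ with the following properties outside a bounded set. The symbol $q$ equals $1$ on $\Omega^{R-\ep}$ and is supported in $\Omega^R$. The symbol $q_1$ equals $1$ on $\Omega^{R'}$ and is supported in $\Omega^{R'+\ep}$. Then $q^w u_0 \in \cS$, and by Theorem \ref{thm:tame}
\begin{equation}\label{eq:split}
q_1^w u(t) = q_1^w \cK(t,0) q^w u_0 + q_1^w \cK(t,0) (1-q)^w u_0
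\end{equation}
belongs to $\cS$. For the last claim we also reverse time.
\end{proof}

If $\Omega$ is a union of energy surfaces, then $\Omega^R$ lies in a $d_g$-neighborhood of $\Omega$ of width $CR$. By \cite[Proposition~4.2]{Rodino2} the filter $\fF_a(u)$ therefore contains all members of $\fF_1(u)$ of this form. So Corollary \ref{cor:filter} includes the conservation of annular sets from \cite{Cappiello2} in the range $\kappa < \nu/2$.

Next we turn to the microlocal order. We call a compact set $\emptyset \neq K \subseteq \Sigma$ \emph{shielded} if for each neighborhood $U$ of $K$ in $\Sigma$ there is a tame $F$, homogeneous of degree zero, such that $\min_K F > \sup_{\Sigma \setminus U} F$.

\begin{thm}\label{thm:conservation}
Let $b$ be negligible and let $K \subseteq \Sigma$ be shielded. Then for all $u_0 \in \cS'$ and $t \in I$
\begin{equation*}
\min_K s_{u(t)} = \min_K s_{u_0},
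\end{equation*}
and $K$ meets $\WF(u(t))$ if and only if it meets $\WF(u_0)$. If $\kappa < \nu/2$ then every class in $\Sigma$ is shielded.
\end{thm}

\begin{proof}
Let $s < \min_K s_{u_0}$. The set $U = \{ z \in \Sigma : \ s_{u_0}(z) > s \}$ is an open neighborhood of $K$. Choose $F$ accordingly, and numbers with
\begin{equation*}
\sup_{\Sigma \setminus U} F < \beta_0 < \beta_1 < \min_K F.
\end{equation*}
Take cutoffs $q, q_1 \in G^0$ that are homogeneous of degree zero outside a bounded set. We let $q$ equal $1$ on $\{ F \geqs \beta_0 \}$ and be supported in the cone over $U$. We let $q_1$ equal $1$ near the cone over $K$ and be supported in $\{ F > \beta_1 \}$.

Then $q^w u_0 \in M_s$, so the first term in \eqref{eq:split} belongs to $M_s$. The second belongs to $\cS$ by Theorem \ref{thm:tame}. Hence $s_{u(t)} \geqs s$ on $K$. If $K$ does not meet $\WF(u_0)$, the same argument with $U = \Sigma \setminus \WF(u_0)$ gives $q_1^w u(t) \in \cS$. The converse statements follow by reversing time.

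Finally let $\kappa < \nu/2$ and $z_0 \in \Sigma$. By Proposition \ref{prop:tame} a small positive multiple of $-D(\pi(\cdot), z_0)$ is tame. It vanishes on $[z_0]$ and is negative on the rest of $\Sigma$. By compactness $[z_0]$ is shielded.
\end{proof}

\section{Spreading of singularities}\label{sec:spreading}

In this section $0 < \kappa < \nu$ is arbitrary unless otherwise stated.

\subsection{Almost every time}

A set $E \subseteq \ro$ is \emph{porous at} $t$ if
\begin{equation*}
\limsup_{t' \to t} \frac{\dist(t',E)}{|t'-t|} > 0,
\end{equation*}
and \emph{porous} if this holds for all $t \in E$. Porous sets are nowhere dense, and they have measure zero by Lebesgue's density theorem.

\begin{thm}\label{thm:aetime}
Let $b$ be any perturbation and let $u_0 \in \cS'$. There is a countable union $\mathcal E \subseteq I$ of porous sets such that for $t \in I \setminus \mathcal E$ and all $\tau \in \ro$
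\begin{equation*}
s_{u(t)} \circ \chi_\tau = s_{u(t)}, \qquad \chi_\tau \big( \WF(u(t)) \big) = \WF(u(t)).
\end{equation*}
\end{thm}

\begin{proof}
For $p \in \cQ$, rational $s$ and $n \in \no$ let
\begin{equation*}
E(p,s,n) = \{ t \in I : \ \| p_\lambda^w u(t) \| \leqs n \lambda^{-s} \text{ for all } \lambda \geqs 1 \}.
\end{equation*}
This set is closed, and the points of it at which it is porous form a porous set. Let $\mathcal E$ be the union of these porous sets.

Let $t \notin \mathcal E$, $z \in X$, $\tau \in \ro$, and let $s < s_{u(t)}(\chi_\tau z)$ be rational. By \eqref{eq:dyadic} we have $t \in E = E(p,s,n)$ for some $n$ and some $p \in \cQ$ with $p(\chi_\tau z) \neq 0$. Since $E$ is not porous at $t$, there are $\tau_\lambda \to \tau$ such that
\begin{equation*}
t + \tau_\lambda \lambda^{-\kappa} \in E .
\end{equation*}
Choose $q \in C_c^\infty(X)$ with $q(z) \neq 0$ and a compact neighborhood $J_0$ of $\tau$, such that $p$ has no zero in $\chi_{\tau'}(\supp q)$ for $\tau' \in J_0$. Lemma \ref{lem:shorttime} with $c = 0$ gives, for large $\lambda$ and $N$,
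\begin{equation*}
\| q_\lambda^w u(t) \| \lesssim \| p_\lambda^w u(t + \tau_\lambda \lambda^{-\kappa}) \| + \lambda^{-N} \lesssim \lambda^{-s}.
\end{equation*}
Thus $s_{u(t)}(z) \geqs s_{u(t)}(\chi_\tau z)$. As $z$ and $\tau$ are arbitrary, equality holds. The second claim follows from \eqref{eq:WFclosure}.
\end{proof}

The exceptional set cannot be omitted, since there is no restriction on $u_0$ at $t=0$.

\subsection{Generic perturbations}

\begin{thm}\label{thm:generic}
Let $u_0 \in \cS'$ and $t \in I \setminus 0$. For all $b$ in a residual subset of $\cB$ the function $s_{u(t)}$ is constant on each class. In the Schr\"odinger case the same holds with $\cW$ in place of $\cB$.
\end{thm}

\begin{proof}
We treat $t>0$ and the space $\cB$. The case $t<0$ is symmetric, and for $\cW$ one uses potential controls. Denote the solution by $u_b$. By Proposition \ref{prop:wellposed} the sets
\begin{equation*}
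E(p,s,n) = \{ b \in \cB : \ \| p_\lambda^w u_b(t) \| \leqs n \lambda^{-s} \text{ for all } \lambda \geqs 1 \}
\end{equation*}
are closed, where $p \in \cQ$, $s$ is rational and $n \in \no$. Their boundaries are nowhere dense. We prove the claim for every $b$ outside the union of these boundaries.

Let $z,z' \in \Sigma$ be in the same class, and let $s < s_{u_b(t)}(z')$ be rational. By \eqref{eq:dyadic} we have $b \in E = E(p,s,n)$ for some $n$ and some $p \in \cQ$ with $p(z') \neq 0$. Then $b$ is an interior point of $E$. By Lemma \ref{lem:steering} and \eqref{eq:cbound} there are $\tau_* > 0$ and a control $c$, supported in $0 < \tau < \tau_*$, such that
\begin{equation}\label{eq:generic1}
p \big( \Phi_{\tau_*}(\chi_{-\tau_*} z) \big) \neq 0, \qquad b + c_\lambda \in E \quad \text{for all large } \lambda.
\end{equation}
Here $c_\lambda$ is defined by \eqref{eq:clambda} with $t_0 = t - \tau_* \lambda^{-\kappa} > 0$. Since $c_\lambda$ vanishes before time $t_0$, we have $u_{b+c_\lambda}(t_0) = u_b(t_0)$.

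Choose $\wt q \in C_c^\infty(X)$ with $\wt q(\chi_{-\tau_*} z) \neq 0$, such that $p$ has no zero in $\Phi_{\tau_*}(\supp \wt q)$. Then choose $q \in C_c^\infty(X)$ with $q(z) \neq 0$, such that $\wt q$ has no zero in $\chi_{-\tau_*}(\supp q)$. We apply Lemma \ref{lem:shorttime} twice, first from $t$ to $t_0$ without control, and then from $t_0$ to $t$ with the control $c$. For large $N$ this gives
\begin{equation*}
\| q_\lambda^w u_b(t) \| \lesssim \| \wt q_\lambda^{\, w} u_b(t_0) \| + \lambda^{-N}
\lesssim \| p_\lambda^w u_{b+c_\lambda}(t) \| + \lambda^{-N} \lesssim \lambda^{-s},
\end{equation*}
where the last step uses \eqref{eq:generic1}. Hence $s_{u_b(t)}(z) \geqs s_{u_b(t)}(z')$, and equality follows by symmetry. The classes outside $\Sigma$ are dilates of those in $\Sigma$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Suppose that $a_0$ satisfies \eqref{eq:homog} with $0 < \kappa < \nu/2$.
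\begin{enumerate}[\rm (i)]
\item For every negligible perturbation, every $u_0 \in \cS'$, $t \in I$ and $z \in X$ we have
\begin{equation*}
\min_{[z]} s_{u(t)} = \min_{[z]} s_{u_0}, \qquad \WF(u(t)) \subseteq \bigcup_{y \in \WF(u_0)} [y].
\end{equation*}
\item Let $u_0 \in \cS'$ and $t \in I \setminus 0$. For all $b$ in a residual subset of $\cB$ we have
\begin{equation*}
s_{u(t)}(z) = \min_{[z]} s_{u_0} \quad \text{for all } z \in X, \qquad \WF(u(t)) = \overline{\bigcup_{s_{u_0}(y) < \infty} [y]} \, .
\end{equation*}
\item Let $\Gamma \subseteq X$ be a closed cone and $t \in I \setminus 0$. The implication
\begin{equation*}
\WF(u_0) \subseteq \Gamma \quad \Longrightarrow \quad \WF(u(t)) \subseteq \Gamma
\end{equation*}
holds for all $u_0 \in \cS'$ and all $b \in \cB$ if and only if $\Gamma$ is a union of classes.
\end{enumerate}
In the Schr\"odinger case $\cB$ may be replaced by $\cW$.
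\end{thm}

\begin{proof}
Claim (i) is Theorem \ref{thm:conservation}. Claim (ii) follows from (i), Theorem \ref{thm:generic} and \eqref{eq:WFclosure}.

In (iii) sufficiency follows from (i). For necessity let $z \in \Gamma$, and let $u_0$ be the sum of the normalized Gaussian wave packets centered at the points $2^n \cdot z$, $n \in \no$. Then $\WF(u_0)$ is contained in the ray through $z$. Since $u_0 \notin L^2$ we have $s_{u_0}(z) \leqs 0$. By (ii) there is $b$ such that $[z] \subseteq \WF(u(t))$. Hence $[z] \subseteq \Gamma$.
\end{proof}

\subsection{The unperturbed equation}

No perturbation is needed to move singularities between cones that are joined by an actual trajectory.

\begin{prop}\label{prop:unperturbed}
Let $b=0$, and let $\Gamma_0, \Gamma_1 \subseteq X$ be open cones such that $\chi_\tau(\Gamma_0)$ meets $\Gamma_1$ for some $\tau \in \ro$. For all $t$ in a subset of $I$ of positive measure there exists $u_0 \in L^2$ such that $\WF(u_0) \subseteq \Gamma_0$ and $\WF(u(t)) \cap \Gamma_1 \neq \emptyset$.
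\end{prop}

\begin{proof}
Choose a real $q \in C_c^\infty(\Gamma_0) \setminus 0$ and $p \in C_c^\infty(\Gamma_1)$ such that $p$ has no zero in $\chi_\tau(\supp q)$. Write $Q = q_\lambda^w$, $\cK_t = e^{-ita^w}$ and $r = \nu + \kappa$. As $a$ is real and elliptic of positive order, $a^w$ has an orthonormal basis of eigenfunctions $\phi_j \in \cS$, with eigenvalues $E_j$. Computing Hilbert--Schmidt norms from the symbols we get
\begin{equation*}
\sum_j \| Q \phi_j \|^2 = C_q \lambda^{d\nu}, \qquad \sum_j E_j^2 \| Q \phi_j \|^2 \lesssim \lambda^{2r + d\nu},
\end{equation*}
with $C_q > 0$. So half of the first sum comes from indices with $|E_j| \leqs C\lambda^r$.

For these indices $\| \phi_j \|_r \lesssim \lambda^r$, so half of the mass of $|V_\varphi \phi_j|^2$ lies in a set $\{ \theta \leqs C' \lambda \}$. By Bessel's inequality there are $O(\lambda^{d\nu})$ such indices. Hence $\| Q \phi_j \| \gtrsim 1$ for some $j = j(\lambda)$. Let $v = Q^2 \phi_j$. The positivity of the Fej\'er kernel gives
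\begin{equation*}
\frac1T \int_I \left( 1 - \frac{|t|}{T} \right) e^{itE_j} (\cK_t v, v) \, \dd t \geqs |(v,\phi_j)|^2 \gtrsim 1 .
\end{equation*}
Therefore $\int_I \| Q \cK_t Q \| \, \dd t \gtrsim 1$, with the operator norm on $L^2$.

We apply Lemma \ref{lem:shorttime}, on a larger time interval, and shift $t$ by $\tau \lambda^{-\kappa}$. This gives $\int_I \| p_\lambda^w \cK_t q_\lambda^w \| \, \dd t \gtrsim 1$ for large $\lambda$. The integrands are uniformly bounded, so by Fatou's lemma
\begin{equation}\label{eq:limsup}
\limsup_{n \to \infty} \| p_n^w \cK_t q_n^w \| > 0
\end{equation}
for all $t$ in a set of positive measure.

Fix such a $t$. Let $q_0 \in G^0$ be supported in a closed subcone of $\Gamma_0$, and equal to $1$ near the cone over $\supp q$ outside a bounded set. Suppose that $\WF(\cK_t q_0^w v)$ is disjoint from $\Gamma_1$ for all $v \in L^2$. Then \eqref{eq:dyadic} and the uniform boundedness principle give $\| p_n^w \cK_t q_0^w \| = O(1/n)$. This contradicts \eqref{eq:limsup}, because $\| q_0^w q_n^w - q_n^w \| \to 0$. So $u_0 = q_0^w v$ has the required properties for some $v \in L^2$.
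\end{proof}

\section{Application to anharmonic oscillators}\label{sec:applications}

\subsection{Quartic potentials}

Let $V$ be any positive definite quartic form on $\rr d$. Then $\kappa = 1 < \frac32 = \nu/2$, and Theorem \ref{thm:main} gives \eqref{eq:main1} and \eqref{eq:main2} for $W \in \cW$. Real polynomials of degree at most two belong to $\cW$, so \eqref{eq:main1} holds when such terms are added to $V$. If a real cubic form $V_3$ is added, then Corollary \ref{cor:filter} applies with $\ell(t) = |t| \max_\Sigma |\nabla V_3|$. Thus every real quartic polynomial with positive definite leading part is covered.

\begin{rem}\label{rem:negligible}
Negligibility cannot be dropped in Theorem \ref{thm:main} (i). Let $d=3$ and $V = |x|^4$. The symbol $b = x_1 \xi_2 - x_2 \xi_1$ belongs to $G^\nu$, commutes with the hamiltonian and generates rotations. It therefore moves singularities between different level sets of the angular momentum vector.
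\end{rem}

\subsection{Potentials of any degree in the plane}

The next result is an exact law for all initial data, which includes the unperturbed equation and non-integrable potentials.

\begin{thm}\label{thm:KAM}
Let $d=2$, $k \geqs 2$ and $\ep > 0$. Let $V$ be a real form of degree $2k$ sufficiently close to $|x|^{2k}$, and let $a = |\xi|^2 + V(x)$. Then $\Sigma$ contains a family of invariant tori, whose union has normalized Liouville measure at least $1-\ep$, with the following property.

Let $b$ be negligible, let $u_0 \in \cS'$, and let $\mathcal E$ be the meagre null set of Theorem \ref{thm:aetime}. For each torus $K$ of the family and all $t \in I \setminus \mathcal E$ we have
\begin{equation*}
s_{u(t)} \equiv \min_K s_{u_0} \ \text{ on } K, \qquad
K \cap \WF(u(t)) =
\begin{cases}
K & \text{if } K \cap \WF(u_0) \neq \emptyset, \\
\emptyset & \text{if } K \cap \WF(u_0) = \emptyset .
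\end{cases}
\end{equation*}
\end{thm}

\begin{proof}
For $V = |x|^{2k}$ the surface $\Sigma$ is, up to a null set, foliated by the tori with fixed angular momentum $L$, where $0 < |L| < L_{\max}$. The ratio of the two frequencies is proportional to the apsidal angle. This angle is analytic in $L$. It is not constant, since it tends to $\pi/2$ as $L \to 0$ and to $\pi/\sqrt{2k+2}$ as $|L| \to L_{\max}$. So all but $\ep/2$ of the measure is carried by finitely many disjoint compact intervals $J$ of values of $L$ on which its derivative has no zero. This is the condition of isoenergetic non-degeneracy.

On each $J$ we use the isoenergetic KAM theorem in its Whitney smooth form \cite{Broer1,Poschel1}. It gives, for $V$ close enough to $|x|^{2k}$, a $C^\infty$ embedding $\Psi: \mathbf T^2 \times J \to \Sigma$ and a compact set $C \subseteq J$ with these properties. The embedding is $C^1$-close to the unperturbed one, and $J \setminus C$ has as small measure as we please. For $y \in C$ the torus $K_y = \Psi(\mathbf T^2 \times \{y\})$ is invariant, and every trajectory on it is dense.

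After removing a countable set we may assume that $C$ has no isolated points. Our family consists of the tori $K_y$ for which $y \in C$ is a density point of $C$.

We claim that such a torus is shielded. Given a small $\eta > 0$, the set $C$ has positive measure in both $(y-\eta,y)$ and $(y,y+\eta)$. So there is a Lipschitz function $F_0$, supported in $[y-\eta,y+\eta]$, such that $F_0(y) = 1$ and $F_0' = 0$ almost everywhere outside $C$.

Let $Y$ be the $J$-component of $\Psi^{-1} \circ \pi$. Let $0 \leqs \phi \in C_c^\infty((-1,1))$ have integral $1$. On the cone over the image of $\Psi$ we put
\begin{equation*}
F = F_0(Y), \qquad f = \int F_0 (Y - \Lambda^{-\delta} y') \, \phi(y') \, \dd y' \quad \text{for large } \Lambda .
\end{equation*}
We extend both functions by zero, and cut $f$ off on a bounded set. As in Proposition \ref{prop:tame} we have $f \in \cL^0$ and $f - F \to 0$ at infinity. Moreover, for large $\Lambda$,
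\begin{equation*}
\{ a,f \} = \{ a, Y \} \int F_0'(Y - \Lambda^{-\delta} y') \, \phi(y') \, \dd y' .
\end{equation*}
The integral and its derivatives grow at most polynomially, and they vanish unless $\dist(Y,C) \leqs \Lambda^{-\delta}$. The factor $\{ a,Y \}$ is smooth and homogeneous, and it vanishes where $Y \in C$. Since $C$ has no isolated points, it vanishes there to infinite order. Hence $\{ a,f \} \in \cS(\rr 4)$. So a small multiple of $F$ is tame, which proves the claim.

By Theorem \ref{thm:conservation} the minimum of $s_{u(t)}$ over $K_y$ is independent of $t$, and so is the property that $K_y$ meets $\WF(u(t))$. For $t \notin \mathcal E$ the closed sets $\{ s_{u(t)} \leqs s \}$ and $\WF(u(t))$ are invariant by Theorem \ref{thm:aetime}. As every trajectory in $K_y$ is dense, each of these sets either contains $K_y$ or is disjoint from it.
\end{proof}

\subsection{Failure of transport along the flow}

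The following observation shows that \eqref{eq:flowlaw} cannot be extended to general hamiltonians. We put $\chi_t(0) = 0$.

\begin{prop}\label{prop:hyperbolic}
Let $b=0$, and suppose that some closed trajectory has a Floquet multiplier off the unit circle. Then for every $t \neq 0$ and $0 < \rho \leqs 1$ there exists $u_0 \in \cS'$ for which \eqref{eq:flowlaw} fails.
\end{prop}

\begin{proof}
Assume $t>0$, the other case being symmetric. The multipliers occur in reciprocal pairs. So the strong stable manifold theorem gives distinct $y,y' \in \Sigma$ such that $|\chi_\tau y - \chi_\tau y'| \lesssim e^{-\ep \tau}$ for $\tau > 0$ and some $\ep > 0$. The sets $\Omega = \{ 2^n \cdot y : n \in \no \}$ and $\Omega' = \{ 2^n \cdot y' : n \in \no \}$ are at positive $d_g$-distance. Thus each tempered distribution is a sum $v + v'$, with $v$ smooth in $\Omega$ and $v'$ smooth in $\Omega'$. On the other hand \eqref{eq:flowscaling} gives
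\begin{equation}\label{eq:merge}
|\chi_t(2^n \cdot y) - \chi_t(2^n \cdot y')| \to 0, \qquad n \to \infty.
\end{equation}

If the complement of a set belongs to $\fF_\rho(u)$, then $V_\varphi u$ decays rapidly in a Euclidean neighborhood of fixed width of that set \cite[Corollary~4.23]{Rodino2}. Suppose that \eqref{eq:flowlaw} holds for all data. By \eqref{eq:merge} the transforms of both $\cK(t,0) v$ and $\cK(t,0) v'$ then decay rapidly on $\chi_t(\Omega)$. Since $\cK(t,0)$ is surjective, the same is true for every tempered distribution. This is false for the sum of the Gaussian wave packets centered at the points of $\chi_t(\Omega)$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $d=2$ and $V = x_1^4 + x_2^4 + \beta x_1^2 x_2^2$, which is radial for $\beta = 2$. For $2 < \beta < 6$ the closed trajectories in the plane $x_2 = \xi_2 = 0$ are hyperbolic, and there is no second holomorphic first integral \cite{Yoshida1,Yoshida2}. So \eqref{eq:flowlaw} fails. Nevertheless Theorem \ref{thm:main} applies for every $\beta > -2$. For $\beta$ close to $2$ there are uncountably many classes in $\Sigma$, and Theorem \ref{thm:KAM} determines the singularities of every solution on most of $\Sigma$ at almost every time.
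\end{example}

\begin{example}
If some trajectory is dense in $\Sigma$, then $\Sigma$ is a single class. By Proposition \ref{prop:unperturbed} singularities then pass from any open cone to any other, even when $b=0$. For $\sigma = 1$ such hamiltonians exist arbitrarily close to powers of the harmonic oscillator \cite{Katok1}. If $d=1$, then Theorem \ref{thm:aetime} shows that $\WF(u(t)) = X$ for almost every $t$ whenever $u_0 \notin \cS$.
\end{example}

\begin{rem}\label{rem:limits}
Two questions remain open. When $\kappa \geqs \nu/2$, which includes potentials of degree $2k \geqs 6$, Theorems \ref{thm:aetime} and \ref{thm:generic} still hold. Conservation, however, is proved only for tame first integrals, such as the smooth ones and those built from KAM tori. We do not know whether Theorem \ref{thm:main} (i) extends to this range. Secondly, Theorem \ref{thm:main} (ii) concerns generic perturbations that are integrable, and possibly unbounded, in time. For $b=0$ we obtain an exact formula only on shielded sets in which every trajectory is dense.
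\end{rem}

\end{document}
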